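# Long-range order in the polarized phase of spin-tensor–momentum coupled lattice bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferromagnetic spin-1 bosons with spin-tensor–momentum coupling in a one-dimensional lattice form a three-leg ribbon with staggered flux. Numerical work on short chains has found Meissner, vortex and polarized phases, the last of which breaks the mirror symmetry of the ribbon. We prove that the polarized phase exists in the full quantum model, with long-range order that is uniform in the chain length and with four symmetry-broken states. The proof holds at weak Raman coupling, for large filling at any flux between 0 and π, and for any filling of at least one half when the flux and interactions are small. It needs no spectral gap and no occupation cutoff. We also obtain the weak-coupling phase boundaries and order parameters in closed form. On finite rings the same formulas hold at arbitrary repulsion, once exact susceptibilities replace the mean-field ones.

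## I. Introduction

Artificial gauge fields have made Meissner currents observable with neutral atoms, both in ladders and in ribbons whose legs are hyperfine states [1,2]. For spin-1 atoms the momentum can also be coupled to a spin tensor. Such spin-tensor–momentum coupling (STMC) was proposed in Ref. [3] and realized in Ref. [4]. Zhou, Jia and Luo [5] studied it in an optical lattice with the density-matrix renormalization group (DMRG), using up to 64 sites and at most four atoms per site in their main calculations. Besides a Meissner (M) and a vortex (V) phase, they reported a fourfold degenerate polarized (P) phase in which atoms occupy the dark band.

The closest analytic work is the Gross–Pitaevskii study of the continuum gas by Luo, Sun and Zhang [3]. It identified the same types of spinor and gave a perturbative potential for weak interactions. Fourfold order was also seen by DMRG in the spin chain of the Mott limit [6]. These studies do not establish that the order survives quantum fluctuations in an infinite chain. The usual rigorous methods require reflection positivity [7] or a gapped classical limit [8], and neither is available here. A recent method for gapless magnets [9] needs an energy barrier that grows with the size of a domain, whereas a domain wall in one dimension is a point.

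In this paper we prove long-range order in the P phase (Theorem 1). As in Peierls arguments [7,9], we remove a domain wall by applying a symmetry on one side of it. Two further steps make this work in a Bose chain. First, a local measurement cuts the chain at a cost far below the wall energy, which allows even an antiunitary symmetry to act on one half. Second, a bisection procedure locates a wall at a cost that does not grow with the chain length. We then show that the phase boundaries keep their form at arbitrary repulsion on a ring (Theorem 2).

## II. Model and Hamiltonian

We use the Hamiltonian of Ref. [5] at zero detuning,

$$
\begin{aligned}
H={}&-t\sum_{j,\sigma}(b^\dagger_{j+1,\sigma}b_{j\sigma}+{\rm H.c.})+\frac{\Omega}{\sqrt2}\sum_j(e^{i\phi j}b^\dagger_{j0}b_{j+}+{\rm H.c.})\\
&+\sum_j\Big[\frac{U_0}{2}n_j(n_j-1)+\frac{U_2}{2}(\mathbf S_j^2-2n_j)\Big].
\end{aligned}\tag{1}
$$

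Here $b_\pm=(b_\uparrow\pm b_\downarrow)/\sqrt2$, and $|-\rangle$ is the dark state. We assume $U_2<0$, $g=U_0+U_2>0$ and $0<\phi<\pi$. Spinors are written as $\psi=(\psi_0,\psi_+,\psi_-)$, and we define

$$s(\psi)=\psi_0^2-\psi_+^2+\psi_-^2,\qquad f(\psi)=2\bar\psi_0\psi_+ .$$

Since $\mathbf S^2=n(n+1)-s(b)^\dagger s(b)$, the interaction equals $\frac g2n(n-1)+\frac{|U_2|}2s(b)^\dagger s(b)$.

On an open chain of $L$ sites we take the chemical potential $\mu=g\rho-2t$. The parameter $\rho$ will turn out to be the filling, to leading order. Put $a=2\sin(\phi/2)$, $\epsilon=ta^2$, and

$$\gamma=\frac{g\rho}{\epsilon},\qquad \nu=\frac{|U_2|\rho}{\epsilon},\qquad h=\frac{\Omega}{\sqrt2\,\epsilon},\qquad \hbar=\frac a\rho .\tag{2}$$

The number $\hbar$ is an effective Planck constant. With $\hat\psi_j=b_j/\sqrt\rho$, $z_j=e^{i\phi j}$ and $D\psi_j=(\psi_{j+1}-\psi_j)/a$, the operator $a(H-\mu N)/\epsilon\rho$ is, up to a constant,

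$$K=a\sum_j:\!e_j(\hat\psi)\!:+\,\frac{|\hat\psi_1|^2+|\hat\psi_L|^2}{a},\tag{3}$$

$$e_j=|D\psi_j|^2+\frac\gamma2(|\psi_j|^2-1)^2+\frac\nu2|s(\psi_j)|^2+h\,{\rm Re}[z_jf(\psi_j)].\tag{4}$$

Colons denote normal ordering, and the last site has no gradient term. The lowest eigenvalue of $K$ is $E_0$.

Each term is invariant under the group $G$ generated by the global phase, the mirror $\psi_-\to-\psi_-$, and the antiunitary exchange $\psi\to(\bar\psi_+,\bar\psi_0,i\bar\psi_-)$.

## III. Phase diagram

### A. Order parameters

Divide the chain into blocks $B$ of $\lambda=\lceil1/a\rceil$ sites. For a Hermitian $3\times3$ matrix $X$ define

$$X_B=\frac1\lambda\sum_{j\in B}\hat\psi_j^\dagger X\hat\psi_j .$$

For a given $X$ these operators commute, so they have a joint probability distribution.

*Spin moments.* Projectors $X$ give the populations. The choice $X=F_y+F_z$, where $F_{x,y,z}$ are the spin-1 matrices, gives a polarization that is odd under the mirror.

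*Currents.* The rung current is $i\Omega(z_jb^\dagger_{j0}b_{j\sigma}-{\rm H.c.})$ with $\sigma=\uparrow,\downarrow$. Its envelope is the block average of $b_0^\dagger b_\sigma$, which is obtained from off-diagonal $X$.

### B. Phase boundaries

We consider small $h$ at fixed $\gamma$, in two regimes. In regime I the spin interaction is weak as well, with $x=h^2/2\nu$ fixed. In regime II, $\nu$ is fixed. Appendix A shows that a slowly varying unit spinor $\zeta$, with populations $p_\sigma=|\zeta_\sigma|^2$, has the potential energy $h^2W$, where

$$W(\zeta)=-\chi_1(1-p_-)+2\chi_*\,p_0p_++\frac{\chi_1}{4x}|s(\zeta)|^2 .\tag{5}$$

In regime I, $\chi_*=\chi_1-\chi_0$. In regime II, $\chi_*=2\chi_1-\chi_0-\chi_2$, and the last term is replaced by the constraint $s(\zeta)=0$. The density, one-magnon and two-magnon susceptibilities are

$$\chi_0=\frac1{1+2\gamma},\qquad\chi_1=1,\qquad\chi_2=\frac1{1+2\nu}.\tag{6}$$

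To first order in $\gamma$, regime I gives a potential of the form found in Ref. [3].

**Proposition.** Let $r=\chi_0/\chi_1$. Away from the boundaries between the following regions, the minimizers of $W$, up to a global phase, are:

| Phase | Minimizers $\zeta^\alpha$ | Regime I | Regime II |
|---|---|---|---|
| P | $(\sqrt p,0,\pm i\sqrt{1-p})$, $(0,\sqrt p,\pm\sqrt{1-p})$ | $2r<x<1$, with $p=\frac{1+x}2$ | $\chi_1>\chi_0+\chi_2$, with $p=\frac12$ |
| M | $(1,0,0)$, $(0,1,0)$ | $x>1$ and $2x(1-r)>1$ | absent |
| V | $(1,\pm1,0)/\sqrt2$ | otherwise | $\chi_1<\chi_0+\chi_2$ |

In the P and M phases, $G$ acts transitively on the minimizers.

*Proof.* If $\chi_*\le0$, the V spinors minimize every term. Let $\chi_*>0$. At fixed populations the least value of $|s|$ is $\max(0,2\max_\sigma p_\sigma-1)$.

A point with $p_->1/2$ has higher energy than the point $p_0=p_-=1/2$. On the triangle $\max p_\sigma\le1/2$, $W$ is bilinear in $(p_0,p_+)$ and strictly concave along $p_-=1/2$. Its minimum there lies on $p_0=1/2$ or $p_+=1/2$. By exchange symmetry we may therefore take $p_0=(1+y)/2$ with $0\le y\le1$, and $y=0$ in regime II.

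At fixed $y$, $W$ is linear in $p_+$, so it suffices to compare $p_+=0$ with $p_-=0$. The corresponding values of $1+W/\chi_1$ are

$$\frac{1-y}2+\frac{y^2}{4x}\qquad\text{and}\qquad\frac{\chi_*}{2\chi_1}(1-y^2)+\frac{y^2}{4x}.$$

The first is least at $y=\min(x,1)$, and the second at $y=0$ or $y=1$. Comparing these values gives the table. The relative phases are those that minimize $|s|$. ∎

With Eq. (6), the P phase occupies

$$\frac{8\epsilon^2|U_2|\rho}{\epsilon+2g\rho}<\Omega^2<4\epsilon|U_2|\rho\quad\text{(I)},\qquad 4g|U_2|\rho^2>\epsilon^2\quad\text{(II)}.\tag{7}$$

In this limit the V–P and V–M transitions are discontinuous. The P–M transition is continuous and ends on the V boundary at $r=1/2$, $x=1$.

### C. Long-range order

Write $X_\alpha=\zeta^{\alpha\dagger}X\zeta^\alpha$.

**Theorem 1.** Fix $\phi_0<\pi$, a point of regime I or II off the phase boundaries, a Hermitian matrix $X$, and $\eta>0$. For every sufficiently small $h>0$ there are $\hbar_0$, $R_0$ and $C$ with the following property. Let $0<\phi\le\phi_0$, $\rho\ge1/2$ and $\hbar\le\hbar_0$, and let the chain have at least $R_0$ blocks. Then, in every ground state of $K$:

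(a) In the P and M phases, for any two blocks $B,B'$ in the middle third of the chain,

$${\rm Prob}\big(|X_B-X_\alpha|\le\eta\ \text{ and }\ |X_{B'}-X_\alpha|\le\eta\ \text{ for one and the same }\alpha\big)\ge1-C\hbar .\tag{8}$$

(b) In all three phases, the expected fraction of blocks with $X_B$ farther than $\eta$ from every $X_\alpha$ is at most $\eta$.

The proof is given in Appendices A–C. No constant depends on $L$ or on the distance between $B$ and $B'$. The condition $\hbar\le\hbar_0$ is met at any flux if the filling is large. It is also met at $\rho=1$ if the flux is small, with $U_0$, $U_2$ and $\Omega$ scaled as $\phi^2$.

Taking $X=1$ confirms that the filling is close to $\rho$. In the P phase, with $x=0$ understood in regime II, the theorem gives the following.

* The dark fraction is $(1-x)/2$.
* The observable $F_y+F_z$ has the values $\pm\sqrt{1-x^2}$, with the same sign in arbitrarily distant blocks. The mirror symmetry is thus spontaneously broken.
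* The imbalance $p_0-p_+$ has the values $\pm(1+x)/2$, again with long-range order, so the exchange symmetry is broken too.
* There are four orthogonal states with energy $E_0+O(1/L)$, one ordered along each minimizer (Appendix C).

The two P minimizers with $\zeta_0\ne0$ carry opposite currents on the upper and lower rungs, of amplitude $\Omega\rho\sqrt{(1-x^2)/2}$. The other two carry none at this order. These are the vortex and uniform states observed in Ref. [5].

At weak Raman coupling the M phase also breaks the exchange symmetry. It is the analogue of the biased ladder phase [10].

### D. Arbitrary interaction strength

Now take $N\ge2$ atoms on a ring, with $\phi L/2\pi$ an integer and any $g>0$. Let $H_s$ be the spinless Bose–Hubbard Hamiltonian with repulsion $g$, acting on labelled atoms at positions $j_1,\dots,j_N$. Let $\Phi$ be its positive ground state, with energy $E_s$. Put $\Phi_l=e^{i\phi j_l}\Phi$, and replace Eq. (6) by

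$$\chi_1=\langle\Phi_1|(H_s-E_s)^{-1}|\Phi_1\rangle,\qquad\chi_0=\frac1N\sum_{l,l'}\langle\Phi_l|(H_s-E_s)^{-1}|\Phi_{l'}\rangle,$$

$$\chi_2=\frac1N\langle\Xi|(H|_{\Omega=0}-E_s)^{-1}|\Xi\rangle,\qquad\Xi=\sum_jz_jb^\dagger_{j\downarrow}b_{j\uparrow}\,\big(\Phi\otimes|\!\uparrow\cdots\uparrow\rangle\big).\tag{9}$$

The inverses exist because these vectors have nonzero momentum. Finally, set

$$x=\frac{\Omega^2\chi_1}{4|U_2|n_2},\qquad n_2=\frac1N\sum_j\langle n_j(n_j-1)\rangle_\Phi .\tag{10}$$

**Theorem 2.** Let $\Omega\to0$ at fixed $g$, with $x$ fixed (regime I) or $U_2$ fixed (regime II). Then the ground energy $E$ satisfies

$$\lim\frac{E-E_s}{N\Omega^2/2}=\min W+O(\|W\|/N),$$

where $\|W\|$ is the sum of the absolute values of the coefficients in Eq. (5). Every limiting two-atom spin density matrix is within $O(1/N)$ of a mixture of product states $\zeta\otimes\zeta$, over which the average of $W$ is $\min W+O(\|W\|/N)$. The implied constants are absolute.

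The Proposition therefore applies without any mean-field approximation. For weak spin interaction, a P region exists exactly when $\chi_1>2\chi_0$. It is bounded by

$$\frac{8|U_2|n_2\chi_0}{\chi_1^2}<\Omega^2<\frac{4|U_2|n_2}{\chi_1}.\tag{11}$$

All three quantities $\chi_0$, $\chi_1$ and $n_2$ are determined by $H_s$.

## IV. Discussion and Conclusion

The variables $X_B$ can be measured by a spin rotation followed by spin-resolved imaging. Equation (8) then predicts that the polarization may vary from shot to shot but agrees between distant regions within a shot.

For the parameters of Ref. [5] ($\rho=1$, $\phi=\pi/4$, $U_2=-0.2U_0$), the second condition in Eq. (7) puts the V–P boundary at $U_0\approx0.73t$. The DMRG value at $\Omega=0.2t$ is about $t$. This comparison is only indicative, since $\hbar\approx0.77$ there.

The results have the following limits.

* The thresholds in Theorem 1 are not explicit, and we do not claim that they include the parameters just quoted.
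* Theorem 1 fixes the chemical potential, not the particle number.
* In the V phase we prove only local order, because no element of $G$ relates its two minimizers.
* Theorem 2 takes $\Omega\to0$ at finite size. It does not prove long-range order at strong repulsion.

In summary, the polarized phase of STMC lattice bosons is a true ordered phase of the infinite quantum chain. Its location and order parameters at weak Raman coupling follow from the potential (5).

## Appendix A: Energy of a domain wall

All constants below are uniform in $\phi\le\phi_0$. Regard $\mathbb C^3$ as $\mathbb R^6$, and write

$$e_j=|D\psi_j|^2+w(\psi_j)+h^2w_2(\psi_j)+h\,{\rm Re}[z_jf(\psi_j)].$$

In regime I, $w=\frac\gamma2(|\psi|^2-1)^2$ and $w_2=|s|^2/4x$. In regime II, $w$ also contains $\frac\nu2|s|^2$, and $w_2=0$. The zero set $\mathcal M$ of $w$ is a compact manifold, and $w\ge c\,{\rm dist}(\cdot,\mathcal M)^2$.

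*Removing the oscillating term.* Near $\mathcal M$ define

$$A=-(2+w'')^{-1}\nabla f,$$

and cut it off smoothly as a function of $w$. Like $\nabla f$, it takes values in the complexification of $\mathbb R^6$. Substitute $\psi_j=\zeta_j+hv_j$ with $v_j={\rm Re}[z_jA(\zeta_j)]$. For small $h$ this map is invertible and commutes with $G$.

With $F=f+\nabla w\cdot A$, the first-order part of $e_j$ is

$$h\,{\rm Re}\big[z_jF(\zeta_j)+2(Dz_j)A(\zeta_j)\cdot D\zeta_j\big]+O(h|D\zeta_j|^2).$$

Since $z=D^\dagger Dz$, summation by parts replaces $z_jF$ by $(Dz_j)\,DF$. The second derivatives of $F$ are bounded, so the first-order part becomes

$$h\,{\rm Re}[(Dz_j)(\nabla F+2A)]\cdot D\zeta_j+O(h|D\zeta_j|^2).$$

The vector $\nabla F+2A$ is Lipschitz and vanishes on $\mathcal M$. Hence the whole expression is $O(h(w+|D\zeta_j|^2))$.

The second-order part is

$$h^2\big\{w_2+|{\rm Re}(A\,Dz_j)|^2+\tfrac12v_j\cdot w''v_j+{\rm Re}(z_j\nabla f)\cdot v_j\big\}+O\big(h^2(|D\zeta_j|+|D\zeta_j|^2)\big).$$

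Because $|Dz_j|=1$, the braces equal a function $W(\zeta_j)$ plus a term ${\rm Re}[z_j^2W_1(\zeta_j)]$, with $W_1$ smooth and compactly supported. Now $z_j^2$ is $D$ of a sequence of modulus $1/[2\cos(\phi/2)]$. A second summation by parts therefore reduces the oscillating term to $O(h^2|D\zeta_j|)$. On $\mathcal M$,

$$W=w_2-\tfrac14\nabla\bar f\cdot(2+w'')^{-1}\nabla f .$$

To evaluate this, write $f=\psi^\dagger T_1\psi+i\psi^\dagger T_2\psi$, with $T_1=|0\rangle\langle+|+{\rm H.c.}$ and $T_2=-i|0\rangle\langle+|+{\rm H.c.}$ The Hessian $w''$ equals $4\gamma$ along $\zeta$. In regime II it equals $4\nu$ on the complex line through $\tilde\zeta=(\bar\zeta_0,-\bar\zeta_+,\bar\zeta_-)$. It vanishes in all other directions. The identities

$$\tfrac12\sum_k|T_k\zeta|^2=p_0+p_+,\qquad\tfrac12\sum_k|\zeta^\dagger T_k\zeta|^2=\tfrac12\sum_k|\tilde\zeta^\dagger T_k\zeta|^2=2p_0p_+\tag{A1}$$

then give Eqs. (5) and (6).

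The boundary terms of both summations depend only on the end values of $\zeta$ and are invariant under $G$. Up to these terms, $e_j$ may be replaced by a density $\tilde e_j$ with

$$\big|\tilde e_j-|D\zeta_j|^2-w(\zeta_j)-h^2W(\zeta_j)\big|\le Ch\big(|D\zeta_j|^2+w(\zeta_j)+h^2\big).\tag{A2}$$

*Removing a wall.* Let $Z\subset\mathcal M$ be the set of minimizers, a finite union of circles, and let $W_0$ be the minimum. A set of sites is *pure* if the field on it stays within $\eta$ of a single circle. Here $\eta$ is small compared with the distances between circles. The $O(h)$ difference between $\psi$ and $\zeta$ is absorbed in $\eta$.

Let $\Lambda$ be a window of $R$ blocks. Let $\Delta(\psi)\ge0$ be the largest decrease of $a\sum_\Lambda e_j$ obtainable by changing $\psi$ in $\Lambda$, keeping the left end value fixed and moving the right end value by an element of $G$.

**Lemma 1.** Given $\eta$, let $h$ be small enough. For every $Q$ and all sufficiently large $R$, the following holds for fields with $|\psi|\le Q$ at both ends of $\Lambda$.

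(a) If more than $\eta R$ blocks are not pure, then $\Delta\ge1$.

(b) In the P and M phases, if the union of the two central blocks is not pure, then $\Delta\ge\tau_0$, where $\tau_0=c_\eta h\le1$.

*Proof.* Fix $\theta\ll\eta$. Call a site *good* if ${\rm dist}(\zeta_j,Z)\le\theta$ and $w(\zeta_j)\le\theta^2h^2$. Put $U=w/2+h^2(W-W_0)$. By Eq. (A2),

$$\tilde e_j-h^2W_0\ge\tfrac12|D\zeta_j|^2+U(\zeta_j)-Ch^3 .\tag{A3}$$

We call the sum of $a(\tilde e_j-h^2W_0)$ over an interval its *excess*. Since $W-W_0\ge-C\sqrt w$, we have $U\ge-Ch^4$ everywhere. For small $h$, compactness of $\mathcal M$ gives $U\ge c_\theta h^2$ at sites that are not good, and $U\ge c_\eta h^2$ where ${\rm dist}(\zeta_j,Z)\ge\eta/2$.

A block without a good site contributes at least $c_\theta h^2$ to the first two terms of Eq. (A3). A block that has a good site but is not pure contributes at least $c\eta^2$ through the gradient. If more than $\eta R$ blocks are of these two kinds, the excess of $\Lambda$ is at least $c_\theta\eta h^2R-Ch^3R$. Compare this with the field that runs linearly from each end value to a point of $Z$ within one block and is constant in between. Its excess is at most $C_Q+Ch^3R$. For small $h$ and large $R$ this gives $\Delta\ge1$, and in particular proves (a).

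For (b) we may now assume that there are good sites on both sides of the central blocks. Those blocks contain a site $j_0$ such that either ${\rm dist}(\zeta_{j_0},Z)>\eta$, or $\zeta_{j_0}$ and $\zeta_{j_0+1}$ lie near different circles. Let $j_1\le j_0<j_2$ be the nearest good sites, and put $\ell=a(j_2-j_1)$. On this interval the first two terms of Eq. (A3) obey three lower bounds.

* The gradient alone gives $c\eta^2/\ell$.
* Passing from distance $\eta/2$ to distance $\eta$ over a scaled length $\ell'$ costs $c\eta^2/\ell'+c_\eta h^2\ell'\ge c_\eta h$. A jump between circles in one step costs $c\eta^2/a\ge c_\eta h$.
* The sites strictly between $j_1$ and $j_2$ give $c_\theta h^2(\ell-a)$.

Averaging these bounds, the excess is at least

$$c_\eta(\ell^{-1}+h)+c_\theta h^2(\ell-a)-Ch^3\ell .\tag{A4}$$

Let $\zeta^*$ be the point of $Z$ nearest to $\zeta_{j_1}$. By transitivity, some $\mathsf R\in G$ brings $\zeta_{j_2}$ within $\theta$ of $\zeta^*$. Apply $\mathsf R$ to all sites $j\ge j_2$. Join $\zeta_{j_1}$ to $\zeta^*$, and $\zeta^*$ to $\mathsf R\zeta_{j_2}$, each over a scaled length $\min(\ell/2,1/h)$, and stay at $\zeta^*$ in between.

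To construct these paths, move the nearest point of $\mathcal M$ along a geodesic and shrink the normal component linearly. The paths then stay within $C\theta$ of $\zeta^*$ and within $C\theta h$ of $\mathcal M$. Sampling them on the lattice does not increase the gradient energy. For $h\le\theta$, Eq. (A2) bounds the new excess by

$$C\theta^2(\ell^{-1}+h)+Ch^3\ell .$$

Subtract this from Eq. (A4), and choose first $\theta$ and then $h$ small. The difference is at least $c_\eta h/2$, which proves (b) after renaming $c_\eta$. ∎

## Appendix B: Quantum fluctuations

From now on $h$ is fixed. For $0\le u_j\le1$ and any classical field $m$, the replacement

$$\hat\psi_j\to m_j+u_j(\hat\psi_j-m_j)\tag{B1}$$

in normal-ordered expectation values is produced by a physical operation, namely loss combined with displacements. We take $u_j$ to be a smooth function of $aj$. For any field $d$,

$$\sum_j|D(ud)_j|^2=\sum_ju_ju_{j+1}|Dd_j|^2+\sum_ju_j(D^\dagger Du)_j|d_j|^2 .\tag{B2}$$

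*Local bounds.* Suppose $\langle K\rangle\le E_0+1$. Let $Y$ be the maximum, over intervals of $\lambda$ sites, of

$$a\sum\langle:\!|D\hat\psi_j|^2+|\hat\psi_j|^4\!:\rangle .$$

Apply Eq. (B1) with $m=0$, with $u=0$ on the maximizing interval and its neighbouring sites, and with $u=1$ a few blocks away. The energy cannot drop below $E_0$. By Eq. (B2), $Y\le C+Ca\sum\langle|\hat\psi_j|^2\rangle$, where the sum runs over those few blocks.

Also $\langle|\hat\psi|^2\rangle^2\le\langle:\!|\hat\psi|^4\!:\rangle+\langle|\hat\psi|^2\rangle/\rho$. Hence $Y\le C+C\sqrt Y$. Together with the discrete Sobolev inequality this gives

$$Y\le C,\qquad\langle|\hat\psi_j|^2\rangle\le C\quad\text{for all }j.\tag{B3}$$

**Lemma 2.** Let a state have $\langle K\rangle\le E_0+1$, and let $\Lambda$ be a window of $R$ blocks at least a fixed number of blocks from the ends. There is a random classical field $m$ such that:

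(i) $\mathbb E|m_j|^2\le C$, with $C$ independent of $R$;

(ii) for each $X$, the joint law of the $X_B$ with $B\subset\Lambda$ differs from that of their classical values $X_B(m)$ by $o(1)$, in the sense of weak convergence;

(iii) $\mathbb E\min(\Delta(m),1)\le\langle K\rangle-E_0+o(1)$.

Here $o(1)\to0$ as $\hbar\to0$ at fixed $R$, uniformly in the state, $L$, $\phi$, $\rho$ and the position of $\Lambda$.

*Proof.* We use a local form of the coherent-state substitution familiar from Ref. [11].

*Measurement.* Enlarge $\Lambda$ by a few blocks to $\Lambda'$, and cover $\Lambda'$ by cells of $n_c=\lceil\hbar^{1/4}/a\rceil$ sites. In each cell and each spin component, measure the mode $\sin[\pi i/(n_c+1)]$, $i=1,\dots,n_c$, by projecting it onto coherent states.

Averaged over outcomes, this measurement displaces each measured mode by Gaussian noise of one quantum. Thus $\hat\psi\to\hat\psi+\xi$, with

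$$\mathbb E|\xi_j|^2\le\frac{C\hbar}{an_c}\le C\hbar^{3/4},\qquad\mathbb E|D\xi_j|^2\le\frac{C\hbar}{(an_c)^3}\le C\hbar^{1/4}.$$

By Eq. (B3), the mean energy rises by $O(\hbar^{1/4})$.

For a given outcome, let $m_j=\langle\hat\psi_j\rangle$ and $d=\hat\psi-m$. Then (i) follows from Eq. (B3). Let $Y'$ be the conditional value of the local energy used in Eq. (B3), summed over $\Lambda'$ and the covering cells. We have $\mathbb EY'\le C_R$ and $\max_{\Lambda'}|m|^2\le C(1+Y')$.

In each cell, a weighted average of $\hat\psi$ acts on the conditional state as a number. If $n_c=1$, this means that $d$ has no fluctuations. Otherwise $an_c\le2\hbar^{1/4}$. In both cases the Poincaré inequality in each cell gives

$$V:=a\sum_{\Lambda'}\langle d_j^\dagger d_j\rangle\le C\hbar^{1/2}Y' .$$

So $V\to0$ in probability, while $Y'$ is bounded in probability.

*Proof of (ii).* In a conditional state, the operator $\lambda^{-1}\sum_Bd^\dagger d$ exceeds $V^{1/2}$ with probability at most $V^{1/2}$. On the complementary subspace, $X_B-X_B(m)$ has norm at most $C(1+\max|m|)(V^{1/4}+V^{1/2}+\hbar^{1/2})$. Thus $X_B-X_B(m)\to0$ in probability.

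It remains to compare with the state before the measurement. The shift $\xi$ changes $X_B$ by an operator whose norm on the state is $o(1)$ on average, by Eq. (B3). The same bound holds after applying $\exp(i\sum_B\kappa_BX_B)$, which conserves the number of atoms in each block. By Duhamel's formula the characteristic function changes by $o(1)$. The laws are tight by Eq. (B3), so (ii) follows.

*Proof of (iii).* Apply Eq. (B1) to the conditional state, with $u=0$ on $\Lambda$ and $u=1$ near and beyond the edges of $\Lambda'$. Expand the energy in powers of $d$.

* Linear terms vanish, because $\langle d\rangle=0$.
* The kinetic energy rises by at most $CV$, by Eq. (B2).
* The quartic terms are positive operators and are multiplied by $u^4\le1$.
* The quadratic on-site terms are controlled by $|\langle dd\rangle|\le[\langle d^\dagger d\rangle(\langle d^\dagger d\rangle+C/\rho)]^{1/2}$.
* The cubic terms are controlled by $|\langle d^\dagger dd\rangle|\le\langle d^\dagger d\rangle^{1/2}\langle d^\dagger d^\dagger dd\rangle^{1/2}$.

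The energy therefore rises by at most $\delta=C(R,Y')V^{1/2}$, which tends to zero in probability.

The window is now exactly in the coherent state $m$. The energy depends on the two remaining parts of the chain only through their separate density matrices, so we may replace their joint state by the product of these. Any $\mathsf R\in G$, unitary or antiunitary, can then act on the right part alone. Its energy is unchanged if the right end value of $m$ is also transformed by $\mathsf R$.

Every modification allowed in the definition of $\Delta$ is thus realized by a quantum state. Hence, for each outcome,

$$E_0\le\langle K\rangle_{\rm cond}+\delta-\Delta(m).$$

Since $\langle K\rangle_{\rm cond}\ge E_0$, this gives $\min(\Delta,1)\le\langle K\rangle_{\rm cond}-E_0+\min(\delta,1)$. Averaging proves (iii). ∎

## Appendix C: Order at large distances

We apply Lemma 1 with an accuracy much smaller than the $\eta$ of Theorem 1. We may assume that $\eta$ is less than a quarter of the distance between distinct values $X_\alpha$. By Lemma 2(i), the hypothesis $|m|\le Q$ of Lemma 1 fails with probability at most $C/Q^2$.

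*Proof of Theorem 1(b).* Tile the chain, apart from its ends, with windows of $R$ blocks. In a ground state, Lemma 2(iii) gives $\Delta(m)<1$ with probability $1-o(1)$. For large $Q$, Lemma 1(a) then shows that almost all blocks are pure with high probability. Lemma 2(ii) transfers this to the variables $X_B$.

*Energy of a defect.* Now consider the P and M phases. Two adjacent blocks form a *defect* if their variables are not both within $\eta/2$ of a single $X_\alpha$. Suppose a state is supported on a defect at a given place away from the ends, and has $\langle K\rangle\le E_0+1$.

By Lemma 2(i) and (ii), with probability at least $1/2$ the field $m$ is not pure on these blocks and is bounded by $Q$ at the ends of the window. Lemmas 1(b) and 2(iii) then give, for small $\hbar$,

$$\langle K\rangle\ge E_0+\tau,\qquad\tau=\tau_0/4 .\tag{C1}$$

*Cost of localization.* Let $k_i$ be real functions of $M$ block variables, with Lipschitz constant $\kappa$ in each variable. Suppose $\sum_ik_i^2=1$ on the support of a state $\Psi$ with energy at most $E_0+1$. In an occupation basis that diagonalizes $X$, the IMS formula [12] reads

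$$\sum_i\langle k_i\Psi|K|k_i\Psi\rangle-\langle K\rangle=-\tfrac12\sum_{n,n'}\bar\Psi_nK_{nn'}\Psi_{n'}\sum_i[k_i(n)-k_i(n')]^2 .$$

Each term of $K$ changes at most two block variables, each by $O(\hbar)$. A given $X_B$ is changed only by on-site terms in $B$ and by hopping across its two edges. By Eq. (B3) and the Cauchy–Schwarz inequality, these have total absolute weights $O(1)$ and $O(1/a)\le O(1/\hbar)$, respectively. For a bounded number of functions we obtain

$$\sum_i\langle k_i\Psi|K|k_i\Psi\rangle\le\langle K\rangle+C\hbar M\kappa^2 .\tag{C2}$$

For a ground state and a single function $k$, the same calculation gives

$$\langle k\Psi|K-E_0|k\Psi\rangle\le C\hbar M\kappa^2 .\tag{C3}$$

Take $k(X_B)$ equal to 0 within $\eta/2$ of the values $X_\alpha$, and equal to 1 beyond distance $\eta$. Then $k\Psi$ is supported on a defect. By Eqs. (C1) and (C3), each $X_B$ lies within $\eta$ of some $X_\alpha$, except with probability $C\hbar$.

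*Bisection.* Let $\Theta$ be a Lipschitz function with values in $[0,1]$, equal to 1 within $\eta$ of one value $X_\alpha$ and to 0 within $\eta$ of the other values. For an interval $I$ of $2^n$ blocks, let $O_I$ be the average of $\Theta(X_B)$ over $I$. Define

$$\mathcal A(I)=\{\delta_n\le O_I\le1-\delta_n\},\qquad\delta_n=\tfrac15-\tfrac1{10}2^{-n/4}.$$

We claim that every state supported on $\mathcal A(I)$ has energy at least $E_0+\tau/2$, whatever the value of $n\ge1$.

For $n=1$, $\mathcal A(I)$ implies a defect. For $n\ge2$, consider the left, central and right subintervals $I_1,I_2,I_3$ of half the length. Their averages differ successively by at most $1/2$, and $O_I=(O_{I_1}+O_{I_3})/2$. Since $\delta_n<1/4$, on $\mathcal A(I)$ at least one of the three averages lies in $[\delta_n,1-\delta_n]$.

Choose a function $k$ equal to 1 on $[\delta_n,1-\delta_n]$ and to 0 outside $[\delta_{n-1},1-\delta_{n-1}]$, with slope $O(2^{n/4})$. Set

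$$k_i=k(O_{I_i})\Big/\Big[\sum_{i'}k(O_{I_{i'}})^2\Big]^{1/2}.$$

Here $M=2^n$ and $\kappa=O(2^{-3n/4})$. By Eq. (C2), some normalized $k_i\Psi$ is supported on $\mathcal A(I_i)$ and has energy at most $C\hbar2^{-n/2}$ above that of $\Psi$.

Repeat this down to $n=1$. The costs form a geometric series with sum $O(\hbar)$, independent of the initial $n$. A starting energy below $E_0+\tau/2$ would therefore contradict Eq. (C1) for small $\hbar$. This proves the claim.

*Proof of Theorem 1(a).* Apply Eq. (C3) to a function of $O_I$ that equals 1 on $[\frac14,\frac34]$ and vanishes outside $[\frac15,\frac45]$. Now $\kappa=O(2^{-n})$, so the claim gives

$${\rm Prob}\big(\tfrac14\le O_I\le\tfrac34\big)\le C\hbar\,2^{-n}/\tau .\tag{C4}$$

Choose an interval $I^*$, consisting of a power of two of blocks, that covers the middle third of the chain and stays a distance of order $L$ from the ends. Consider all its dyadic subintervals with $n\ge1$ that contain $B$ or $B'$. Summing Eq. (C4), none of their averages lies in $[\frac14,\frac34]$, except with probability $C\hbar$.

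Outside this event, an average above $3/4$ forces the average over the parent interval to exceed $3/8$, and hence $3/4$. Likewise, an average below $1/4$ remains below $1/4$. Both chains of intervals end at $I^*$. So $\Theta(X_B)=1$ and $\Theta(X_{B'})=0$ cannot both hold. Applying this to each value $X_\alpha$ proves Eq. (8). ∎

*Four ordered states.* In the P phase, choose $X$ with four distinct values $X_\alpha$, and choose the four functions $\Theta_\alpha$ with disjoint supports. Average a ground state over $G$. The measurement in Lemma 2 respects $G$, so the four minimizers then have equal weights, close to $1/4$.

Multiply this state by a smooth function of $O^\alpha_{I^*}$ that vanishes up to $1/2$ and equals 1 above $3/4$. For different $\alpha$ the resulting states are orthogonal, and each has weight bounded away from zero. By Eq. (C3) their normalized energies are $E_0+O(1/L)$. This is the usual passage from long-range order to low-lying states [13].

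## Appendix D: Proof of Theorem 2

On labelled atoms, the Hamiltonian at $\Omega=0$ is $H_s$ plus a positive multiple of the on-site singlet projectors. By the Perron–Frobenius theorem, $\Phi$ is unique, positive and symmetric.

In regime I the unperturbed ground space is therefore $\Phi\otimes{\rm Sym}^N\mathbb C^3$. In regime II, every pair of atoms shares a site with positive probability, so no pair may have a singlet component. The ground space is then the multiplet of total spin $N$, which is spanned by $\Phi\otimes\zeta^{\otimes N}$ with $s(\zeta)=0$.

The Raman term is

$$\frac\Omega{\sqrt2}\sum_l\big[\cos(\phi j_l)\,T_1^{(l)}-\sin(\phi j_l)\,T_2^{(l)}\big].$$

It transfers momentum $\pm\phi$, so its first-order contribution vanishes. The two momenta are distinct and do not interfere at second order. By reflection symmetry they give equal susceptibilities.

We evaluate the second-order effective operator in $\Phi\otimes\zeta^{\otimes N}$. Decompose $T_k\zeta$ into its component along $\zeta$, its component along $\tilde\zeta$ (in regime II), and the remainder. The unperturbed Hamiltonian does not mix the resulting excitations. In regime I it conserves the number of atoms in each internal state, and in regime II it conserves the spin along the polarization axis.

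The three components have the responses $N\chi_0$, $N\chi_2$ and $N\chi_1$ of Eq. (9). The singlet interaction does not act on the first or the third. Their weights are given by Eq. (A1). In regime I the singlet interaction contributes $\frac12|U_2|Nn_2|s(\zeta)|^2$ at the same order. The total expectation is exactly $\frac12N\Omega^2W(\zeta)$.

On the unit sphere, $W(\zeta)=\langle\zeta\otimes\zeta|\hat W|\zeta\otimes\zeta\rangle$ for a two-atom operator $\hat W$ of norm $O(\|W\|)$. An operator on either ground space is determined by its coherent-state expectations. The effective operator is therefore $\frac12N\Omega^2$ times the average of $\hat W$ over pairs, projected onto the ground space.

The finite de Finetti theorem [14] states that the $k$-particle reduced state of any state in ${\rm Sym}^n\mathbb C^d$ is within $O(dk/n)$, in trace norm, of a mixture of identical pure product states. In regime I we use it with $(n,d,k)=(N,3,2)$. In regime II the spin-$N$ multiplet is ${\rm Sym}^{2N}\mathbb C^2$, and we use $(2N,2,4)$, which yields spinors with $s(\zeta)=0$.

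This gives the asserted mixture and the lower bound $\min W-O(\|W\|/N)$. A minimizing product state gives the upper bound $\min W$. Degenerate perturbation theory in the finite-dimensional Hilbert space completes the proof. ∎
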